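\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Hamiltonicity in cherry-dense hypergraphs]{Hamiltonicity in cherry-dense hypergraphs with the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-vertex $(\rho,d)$-cherry-dense $k$-graph with minimum vertex degree $\alpha\binom{n-1}{k-1}$ has a tight Hamilton cycle whenever $\rho\le c_kd\alpha$ and $d\ge(\log n)^{60k}/n$. The bound on $\rho$ is best possible up to the constant $c_k$, and both $d$ and $\alpha$ may tend to zero with $n$. We also show that no density is needed at all, only the absence of large holes. This strengthens theorems of Gan and Han and of Ara\'ujo, Piga and Schacht.
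\end{abstract}
\maketitle

\section{Introduction}

Dirac's theorem on Hamilton cycles has been extended to hypergraphs in many ways; see for instance~\cite{RRS,RRRSS}. The extremal examples for these results are highly structured. Starting with Lenz, Mubayi and Mycroft~\cite{LMM}, several authors have shown that much smaller degrees suffice in quasirandom hypergraphs. This paper asks how much quasirandomness is needed.

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices, and $\delta_1(H)$ is the least number of edges of $H$ containing a vertex. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive ones form an edge. A \emph{tight Hamilton cycle} is a cyclic ordering of all the vertices with the same property. Logarithms are to base $2$.

Let $H$ be a $k$-graph on a set $V$ of $n$ vertices. For $P,Q\subseteq V^{k-1}$ put
\[
\K(P,Q):=\{(x_1,\dots,x_k)\in V^k:(x_1,\dots,x_{k-1})\in P,\ (x_2,\dots,x_k)\in Q\},
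\]
and let $e_H(P,Q)$ count the members of $\K(P,Q)$ whose entries form an edge. For $d\in(0,1]$, we call $H$ \emph{$(\rho,d)$-cherry-dense} if
\[
e_H(P,Q)\ge d|\K(P,Q)|-\rho n^k\quad\text{for all }P,Q\subseteq V^{k-1}.
\]
For $k=3$, the next theorem was conjectured by Aigner-Horev and Levy~\cite{AHL}, who proved it under a codegree condition. It was settled by Gan and Han~\cite{GH} and independently by Ara\'ujo, Piga and Schacht~\cite{APS}. The latter authors recently extended it to all $k$~\cite[Theorem 1.4]{APS2}.

\begin{theorem}[\cite{GH,APS,APS2}]\label{thm:old}
Given $k\ge3$ and $d,\alpha\in(0,1]$, if $\rho>0$ is small enough and $n$ is large enough, then every $n$-vertex $(\rho,d)$-cherry-dense $k$-graph $H$ with $\delta_1(H)\ge\alpha\binom{n-1}{k-1}$ has a tight Hamilton cycle.
\end{theorem}

Here $d$ and $\alpha$ are fixed, and $\rho$ is much smaller than both; the proof in~\cite{GH}, for example, takes $\rho\le d^5$. Our main result gives the correct order of $\rho$ and allows all the parameters to depend on $n$.

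\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $c>0$ such that the following holds for all $n$ and all $\rho,d,\alpha\in(0,1]$. Let $H$ be an $n$-vertex $(\rho,d)$-cherry-dense $k$-graph with $\delta_1(H)\ge\alpha\binom{n-1}{k-1}$. If
\[
\rho\le c\,d\alpha\qquad\text{and}\qquad d\ge\frac{(\log n)^{60k}}{n},
\]
then $H$ has a tight Hamilton cycle.
\end{theorem}

Every $(\rho,d)$-cherry-dense $k$-graph has $\rho\ge d/n$ (Lemma~\ref{lem:basic}), so the hypothesis forces $\alpha\ge1/n$. From this value up to a constant, and for every $d$, the bound on $\rho$ is optimal apart from the value of $c$.

\begin{proposition}\label{prop:lower}
Let $k\ge3$ and $1/n\le\alpha\le1/(3k)$. There is an $n$-vertex $k$-graph $H$ with $\delta_1(H)\ge\alpha\binom{n-1}{k-1}$ that is $(3k^2d\alpha,d)$-cherry-dense for every $d\in(0,1]$ and has no tight Hamilton cycle.
\end{proposition}

\begin{proof}
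Take disjoint sets $S,B\subseteq V$ with $|S|=\lceil\alpha n\rceil$ and $|B|=k|S|+1$. The edges of $H$ are the $k$-sets that meet $S$ or avoid $B$. Every $k$-set meeting $S$ is an edge, which gives the degree condition. At most $(k|B|+\binom k2)n^{k-1}\le3k^2\alpha n^k$ members of $V^k$ do not form an edge, which gives the denseness. In a tight Hamilton cycle at least $|B|$ edges would meet $B$. They would all meet $S$, but only $k|S|<|B|$ edges of the cycle can do so.
\end{proof}

Theorem~\ref{thm:main} suggests that only the ratio $\rho/d$ matters. Call $(P,Q)$ a \emph{hole} if $e_H(P,Q)=0$, and let $h(H)$ be the maximum of $|\K(P,Q)|/n^k$ over all holes. A $(\rho,d)$-cherry-dense $k$-graph has $h(H)\le\rho/d$. Our second result assumes only that $h(H)$ is small. It is in the spirit of the theorem of McDiarmid and Yolov~\cite{MY} on graphs without large bipartite holes.

\begin{theorem}\label{thm:holes}
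For every $k\ge3$ there is $c>0$ such that every $n$-vertex $k$-graph $H$ with $\delta_1(H)\ge\alpha\binom{n-1}{k-1}$, where $\alpha\in(0,1]$, has a tight Hamilton cycle if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h(H)\le c\alpha$ and $h(H)\le(\log n)^{-50k}$;
\item $h(H)\le c\alpha^{3k+1}$.
\end{enumerate}
\end{theorem}

By (i), the condition on $d$ in Theorem~\ref{thm:main} can be dropped when $\alpha\le(\log n)^{-50k}$. We expect that $h(H)\le c\alpha$ alone is always enough, but we do not prove this. So the optimal order of $\rho$ remains open when both $d<(\log n)^{60k}/n$ and $\alpha>(\log n)^{-50k}$. In that range, (ii) shows that $\rho\le cd\alpha^{3k+1}$ suffices.

Weaker notions of denseness behave differently. If one tests against a single set of $(k-1)$-tuples together with sets of $(k-2)$-tuples, then there is a density threshold at $2^{1-k}$~\cite{APS,APS2}. If one tests only against vertex sets, then large degrees are needed; see~\cite{CHL,LWZ,Shu} for sharp results when $k=3$. Loose Hamilton cycles in sparse pseudorandom hypergraphs were studied by H\`an, Han and Morris~\cite{HHM}.

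\subsection{Proof ideas}
We use the absorption method~\cite{RRS}. With $\rho$ as large as $cd\alpha$, the error term is too big for the usual counts of absorbers and connecting paths. Instead of counting, we track the set of $(k-1)$-tuples at which a partial structure can end. In the setting of Theorem~\ref{thm:main} this gives three tools.
\begin{itemize}
\item Connection lemma: all but an $O(\rho/d)$-fraction of the $(k-1)$-tuples can be connected by paths of length $O(\log n)$.
\item Absorbing path lemma: each vertex of a prescribed set of size $O(n/\log^3n)$ can be given its own absorber.
\item Path cover lemma: a path can be extended through all but $O(\rho n/d)$ vertices of a given set without using the minimum degree.
\end{itemize}
The exceptional tuples and the exceptional vertices both have density $O(\rho/d)$. A link of density $\alpha$ survives the loss of both, and this is the source of the linear bound.

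Several ingredients come from earlier work. Reserving a set of individually absorbable vertices is the reservoir method of Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP}, and it is also the strategy of~\cite{GH}. Our absorber is a variant of those in~\cite{AKPP,NS}. Growing sets of reachable tuples resembles the cascades of~\cite{RRS,AHL}. Finding one expanding source by repeated splitting, and discarding a maximal non-expanding set, are familiar from work on expanders such as~\cite{Mont}. The nested random sets in Section~\ref{sec:proofs} come from iterative absorption~\cite{BGKLMO}, and Lemma~\ref{lem:inherit} uses sampling in the style of~\cite{GGR}.

\section{Tools}

Fix $k\ge3$ and put $r:=k-1$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. All paths are tight, and a \emph{tuple} is a sequence of $r$ vertices. We concatenate sequences by juxtaposition and write $\overline x$ for the reverse of $x$. The \emph{ends} of a path $v_1\dots v_m$ are the tuples $v_r\dots v_1$ and $v_{m-r+1}\dots v_m$.

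Let $G$ be a $k$-graph on $N$ vertices. The \emph{density} of a set $P$ of tuples is $\mu(P):=|P|/N^r$. We write $\deg(v,W)$ for the number of edges consisting of $v$ and $r$ vertices of $W$. Removing one vertex from $W$ lowers this number by at most $N^{r-1}$. By repeatedly deleting all edges at a $(j-1)$-set of small positive degree, we get the following fact.
\begin{equation}\label{eq:clean}
\parbox{0.85\textwidth}{A $j$-graph on $N$ vertices with more than $xN^{j-1}$ edges has a subgraph with at least one edge in which every $(j-1)$-set has degree $0$ or more than $x$.}
\end{equation}

If $\{x_1,\dots,x_k\}$ is an edge, we call $x_2\dots x_k$ a \emph{successor} of $x_1\dots x_{k-1}$. For an integer $t\ge1$, we say that $G$ is \emph{$(\eta,t)$-joined} if $|\K(P,Q)|\le\eta N^k$ whenever each tuple in $P$ has at most $t$ successors in $Q$.

\begin{lemma}\label{lem:basic}
Every $N$-vertex $k$-graph $G$ has $h(G)\ge1/N$ and is $(5t\,h(G),t)$-joined for all $t\ge1$. If $G$ is $(\eta,t)$-joined with $\eta<1$, then $h(G)\le\eta$ and $t\le\eta N$.
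\end{lemma}

\begin{proof}
The tuples whose first two entries are equal form a hole with $V(G)^r$, so $h:=h(G)\ge1/N$.

Suppose that each tuple in $P$ has at most $t$ successors in $Q$. Keep each member of $Q$ independently with probability $1/(2t)$ to obtain $Q'$. Let $P'$ consist of the members of $P$ with no successor in $Q'$, so that $(P',Q')$ is a hole. At most $tN^r\le thN^k$ members of $\K(P,Q)$ form edges, and each of the others lies in $\K(P',Q')$ with probability at least $1/(4t)$. Hence $|\K(P,Q)|\le5thN^k$.

In the last statement $h\le\eta$ is clear. To see that $t\le\eta N$, take $P=V(G)^r$ and let $Q$ consist of the tuples ending in a fixed set of $\min\{t,N\}$ vertices.
\end{proof}

All our paths are built with the next lemma.

\begin{lemma}\label{lem:step}
Let $G$ be an $(\eta,t)$-joined $k$-graph on $N$ vertices with $\eta<1$, and let $P,Q$ be sets of tuples. For each $p\in P$ let $F(p)$ be a set of at most $t-2k$ vertices. In each case below there is a path of the stated form with $p\in P$, $q\in Q$ and $q$ disjoint from $F(p)$.
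\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu(P)\mu(Q)>k\eta$, there is a path $pq$.
\item If $Z\subseteq V(G)$ and $\mu(P)\mu(Q)|Z|>k\eta N$, there is a path $pzq$ with $z\in Z\setminus F(p)$.
\item If $\deg(v,W)>|W^r\setminus P|+|W^r\setminus Q|+\eta N^r$, there is a path $pvq$ with $p,q\in W^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) put $j=r$ and $Z=V(G)$, and for (ii) put $j=k$. Let $R_0=P$. For $1\le i\le j$, let $R_i$ be the set of last tuples of paths $py_1\dots y_i$ with $p\in P$, $y_1\in Z$ and $y_1,\dots,y_i\notin F(p)$. Let $R_i'$ be the set of tuples outside $R_i$, where for $i=1$ we take only those ending in $Z$.

Given a tuple in $R_{i-1}$, fix a sequence $py_1\dots y_{i-1}$ that witnesses this. Any successor of the tuple in $R_i'$ ends in a vertex of this sequence or of $F(p)$, so there are at most $t$ of them. Thus $|\K(R_{i-1},R_i')|\le\eta N^k$.

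Suppose that $R_j\cap Q=\emptyset$. Consider any sequence of $r+j$ vertices whose first tuple is in $P$, whose next vertex is in $Z$, and whose last tuple is in $Q$. Number its windows of length $r$ from $0$ to $j$, and let $i$ be least such that window $i$ is not in $R_i$. Then windows $i-1$ and $i$ form a member of $\K(R_{i-1},R'_i)$. So there are at most $j\eta N^{r+j}$ such sequences, which contradicts the hypothesis of (i) or (ii).

For (iii), consider the $r$-subsets of $W$ that form an edge with $v$ and have all their orderings in $P\cap Q$. There are more than $\eta N^r\ge tN^{r-1}$ of them. Apply~\eqref{eq:clean} with $x=t$ to this $r$-graph. In the resulting subgraph, order any edge as $p$ and extend it greedily to an $r$-uniform path $pq$ with $q$ avoiding $F(p)$. Then $pvq$ is a path in $G$.
\end{proof}

In Lemmas~\ref{lem:grow}--\ref{lem:cover}, $G$ is an $(\eta,t)$-joined induced subgraph of a $k$-graph $H$, it has $N$ vertices, and
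\begin{equation}\label{eq:setting}
\xi\le\frac1{100k},\qquad\tau:=\frac{\xi^r}4,\qquad\eta\le\tau^8,\qquad L\ge4,\qquad t\ge100kL^2,
\end{equation}
where $L$ is an integer. All vertex sets in these lemmas are subsets of $V(G)$, but a given path may lie anywhere in $H$. We put
\[
K:=k/\tau,\qquad\beta:=\eta^{1/(2k)},\qquad M:=K\eta N/\tau.
\]
From~\eqref{eq:setting} we get $K\eta\le\tau^2\sqrt\eta\le\tau^2\beta^r$, $\beta\le\xi$, $\beta^{2r}\ge4k\eta$ and $M\le\beta N$.

We mostly use Lemma~\ref{lem:step}(i) as follows. Suppose that we have a family of partial structures whose last tuples form a set $P$. For each $p\in P$, fix one structure ending in $p$. Let $F(p)$ consist of its vertices and any others that we wish to avoid. If always $|F(p)|\le t-2k$, then the tuples that cannot be appended to any of the structures have density at most $k\eta/\mu(P)$. In particular,
\begin{equation}\label{eq:miss}
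\parbox{0.85\textwidth}{the missed tuples have density at most $K\eta$ if $\mu(P)\ge\tau$, and at most $\tau$ if $\mu(P)\ge K\eta$.}
\end{equation}

A \emph{straight chain} of length $j$ is a sequence $q_0,\dots,q_j$ of pairwise disjoint tuples in which each $q_{i-1}q_i$ is a path. In this case $q_0q_1\dots q_j$ is a path. A \emph{folded chain} is defined in the same way, except that each $q_{i-1}\overline{q_i}$ is a path; this relation between $q_{i-1}$ and $q_i$ is symmetric. Statement~\eqref{eq:miss} applies to both kinds of chains. We need three more definitions.
\begin{itemize}
\item A tuple $u$ is \emph{open in $W$} if at least $|W|^r/2$ tuples occur as the last term of a straight chain $u,q_1,\dots,q_L$ with all $q_i\in W^r$.
\item A tuple is \emph{good for $W$} if it is open in $W\setminus F$ for every $F$ with $|F|\le t/2$.
\item A set $W$ is \emph{usable} if $|W|\ge\xi N$ and, in addition, $\eta^L\le N^{-4k}$ or $G[W]$ has at least $2\beta N^k$ edges.
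\end{itemize}
Note that $|W|\ge\xi N$ means $\mu(W^r)\ge4\tau$.

\begin{lemma}\label{lem:grow}
Let $W$ be usable, let $T\subseteq W^r$ satisfy $\mu(W^r\setminus T)\le3K\eta$, and fix one of the two kinds of chains. Then all but at most $K\eta N^r$ tuples $u$ of $G$ have the following property. For every $F$ with $|F|\le t/2$, at least $|W|^r/2$ tuples are last terms of chains $u,q_1,\dots,q_L$ in which all $q_i$ lie in $T$ and avoid $F$.

In particular, all but at most $K\eta N^r$ tuples of $G$ are good for $W$.
\end{lemma}

\begin{proof}
Suppose that the set $B$ of exceptions has $\mu(B)>K\eta$. For each $u\in B$ fix a set $F_u$ for which the property fails. For $B'\subseteq B$, let $R_j(B')$ be the set of last terms of chains $u,q_1,\dots,q_j$ with $u\in B'$ in which all $q_i$ lie in $T$ and avoid $F_u$. Thus $R_0(B')=B'$. For $j<L$, \eqref{eq:miss} gives
\begin{equation}\label{eq:regrow}
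\mu(R_j(B'))\ge K\eta\quad\Longrightarrow\quad\mu(R_{j+1}(B'))\ge\mu(T)-\tau\ge\tfrac12\mu(W^r)\ge2\tau.
\end{equation}
So we reach a contradiction once we find $u\in B$ and $j<L$ with $\mu(R_j(\{u\}))\ge K\eta$.

Suppose first that $\eta^L\le N^{-4k}$. Put $g=\lceil\eta^{-1/2}\rceil$ and $B_0=B$. Given $B_{j-1}$ with $\mu(R_{j-1}(B_{j-1}))\ge K\eta$, split it into $g$ parts of size at most $\lceil|B_{j-1}|/g\rceil$. By~\eqref{eq:regrow}, some part $B_j$ has $\mu(R_j(B_j))\ge2\tau/g\ge\tau\sqrt\eta\ge K\eta$. Since $g^{L-1}\ge\eta^{-L/4}\ge N^r$, the set $B_{L-1}$ is a single tuple, as required.

Suppose now that $G[W]$ has at least $2\beta N^k$ edges. Delete each edge containing an $r$-set that has an ordering outside $T$. This removes at most $3K\eta N^k<\beta N^k$ edges. Apply~\eqref{eq:clean} with $x=\beta N$ to the rest, and let $T'\subseteq T$ be the set of orderings of $r$-subsets of the surviving edges. We have $t\le\eta N\le\beta N/2$. Hence, choosing vertices greedily, any chain above of length less than $L$ that ends in $T'$ can be continued by at least $(\beta N/2)^r\ge K\eta N^r$ tuples of $T'$. The same greedy count gives $\mu(T')\ge K\eta$. As $\mu(R_1(B))\ge2\tau$, Lemma~\ref{lem:step}(i) shows that $R_2(\{u\})$ meets $T'$ for some $u\in B$. Then $\mu(R_3(\{u\}))\ge K\eta$.
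\end{proof}

The connection lemma follows at once.

\begin{lemma}\label{lem:connect}
Let $u$ be open in $X$, where $|X|\ge\xi N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y$ is usable, then there is a path $u\pi$, where $\pi$ consists of $rL$ vertices of $X$, whose last tuple is good for $Y$.
\item Let $u'$ be open in $X'$, where $|X'|\ge\xi N$, and let $u,u',X,X'$ be pairwise disjoint. Then there is a path $u\pi\overline{u'}$, where $\pi$ consists of $2rL$ vertices of $X\cup X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last terms of the chains from $u$ have density at least $2\tau>K\eta$, so (i) follows from Lemma~\ref{lem:grow}. For (ii), apply Lemma~\ref{lem:step}(i) to these tuples and the reverses of the last terms of the chains from $u'$.
\end{proof}

When we use (i) to extend a path whose vertices all avoid $Y$, the new end is open in $Y$. We then say that we \emph{move} the end from $X$ to $Y$.

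Next we build the absorbing path. Its degree condition involves $h(H)$, which may be much smaller than $\eta$.

\begin{lemma}\label{lem:absorb}
There is $C_1=C_1(k)$ such that the following holds when $G=H$, $N=n$ and $\xi=1/(100k)$. Let $A\subseteq V(H)$, and let $W_0,\dots,W_4$ be disjoint sets that remain usable after the deletion of any $4kL^2(|A|+1)$ vertices. Suppose that $A$ is disjoint from $W_1\cup W_2\cup W_3$ and that $\deg(v,W_4)\ge C_1h(H)n^r$ for all $v\in A$. Then there is a path $\Pi_0$ on at most $4kL^2(|A|+1)$ vertices of $W_1\cup\dots\cup W_4$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item one end of $\Pi_0$ is open in $W_0$ and the other is open in $W_1\setminus V(\Pi_0)$;
\item for every $A'\subseteq A\setminus V(\Pi_0)$ there is a path on $V(\Pi_0)\cup A'$ with the same ends as $\Pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta'=50k\,h(H)$ and $M'=K\eta'n/\tau$. By Lemma~\ref{lem:basic}, $H$ is also $(\eta',10k)$-joined. By Lemma~\ref{lem:grow}, we may start with a tuple $u\in W_1^r$ such that $u$ is good for $W_1$ and $\overline u$ is good for $W_0$.

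We extend this path in steps, each adding an absorber for one vertex of $A$. At the start of a step, $W_j$ denotes the unused part of the original set, and the growing end is open in $W_1$. Let $Z$ be the set of vertices of $A$ that are not on the path and have no absorber yet. We stop when $Z=\emptyset$.

Call a tuple a \emph{port} if its reverse is good for each of $W_1,W_2,W_3$, and let $T_j$ be the set of ports in $W_j^r$. By Lemma~\ref{lem:grow}, we can choose $p_0\in T_2$ that has the property in that lemma for folded chains in both $T_2$ and $T_3$. Let $P$ be the set of last terms of folded chains of length $L+1$ from $p_0$ in $T_2$. Let $Q$ be the corresponding set for length $L$ and $T_3$. Both have density at least $2\tau$, where for $P$ we use~\eqref{eq:miss} for the additional term. We now close two of these chains into a cycle through a vertex $z\in Z$.

\emph{Case 1: $|Z|\ge M'$.} Lemma~\ref{lem:step}(ii), applied with $(\eta',10k)$, gives a path $pz\overline{p'}$ with $p\in P$, $z\in Z$ and $p'\in Q$. The chains to $p$ and $p'$ form a cyclic sequence of $2L+2$ ports.

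\emph{Case 2: $0<|Z|<M'$.} Take any $z\in Z$. Call a tuple $q$ \emph{suitable} if the following three conditions hold.
\begin{itemize}
\item $p\overline q$ is a path for some $p\in P$.
\item $p'\overline q$ is a path for some $p'\in Q$.
\item For every $F$ with $|F|\le2k$ there is a path $\overline qy$ such that $y\in W_4^r$ avoids $F$ and is good for each of $W_1,W_2,W_3$.
\end{itemize}
By Lemma~\ref{lem:step}(i) with $(\eta',10k)$, each condition fails for at most $K\eta'n^r$ tuples. For the third condition we use that the eligible $y$ have density at least $4\tau-3K\eta\ge\tau$, and we let $F(\overline q)$ be a set witnessing the failure.

Only Case 2 uses $W_4$. It occurs at most $M'$ times and will use $4r$ vertices of $W_4$ each time. So for large $C_1$,
\[
\deg(z,W_4)\ge C_1h(H)n^r-4rM'n^{r-1}>(6K+1)\eta'n^r.
\]
Lemma~\ref{lem:step}(iii) now gives a path $qz\overline{q'}$ with $q,q'\in W_4^r$ suitable. Choose $p\in P$ for $q$ and $p'\in Q$ for $q'$ by the first two conditions. Choose paths $\overline qy$ and $\overline{q'}y'$ by the third, so that $z,q,q',y,y'$ are pairwise disjoint. The chains to $p$ and $p'$, together with $q$ and $q'$, form a cyclic sequence of $2L+4$ tuples.

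In either case we have disjoint tuples $p_0,\dots,p_{2m-1}$, indexed modulo $2m$, with $m\le L+2$. Each $p_i\overline{p_{i+1}}$ is a path, except that for one $i$ we have the path $p_iz\overline{p_{i+1}}$ instead. Call this path, or its reverse, \emph{junction $i$}. Put $S_i=\overline{p_i}$, except that in Case 2 we use $\overline qy$ and $\overline{q'}y'$ for the two special tuples. The last tuple of each $S_i$ is good for $W_1$, $W_2$ and $W_3$.

Apply Lemma~\ref{lem:connect}(ii) repeatedly in the unused parts of $W_2$ and $W_3$. This gives disjoint paths $D_j=S_j\pi_j\overline{S_{2m-j}}$ for $1\le j<m$, where $D_j$ begins with $\overline{p_j}$ and ends with $p_{2m-j}$. Consider the two sequences
\[
p_0\,D_1\,\overline{D_2}\,D_3\cdots S_m\qquad\text{and}\qquad p_0\,\overline{D_1}\,D_2\,\overline{D_3}\cdots S_m.
\]
Consecutive pieces meet at the even junctions in the first sequence and at the odd junctions in the second. Insert $z$ at its junction in the one sequence where that junction occurs. We obtain two paths with the same ends whose vertex sets differ only in $z$. The one without $z$ is the \emph{absorber} of $z$.

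Join the growing end to the absorber by Lemma~\ref{lem:connect}(ii), using that $\overline{p_0}$ is good for $W_2$. The whole step uses at most $r(2L+6)+2rL(L+2)\le4kL^2\le t/2$ vertices. This justifies the uses of goodness above, and it shows that the new end is open in the unused part of $W_1$. Finally, (ii) holds because the absorbers are disjoint subpaths of $\Pi_0$ and can be switched independently.
\end{proof}

We turn to the path cover lemma.

\begin{lemma}\label{lem:cover}
Put $\lambda:=80k^2L/t+k\beta$. Let $\Pi$ be a path with an end that is open in $X$, and let $X,Y,Z,V(\Pi)$ be pairwise disjoint. Suppose that $X$ remains usable after the deletion of any $\lambda N$ vertices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We can extend $\Pi$ at this end within $X\cup Z$ so that fewer than $M$ vertices of $Z$ stay uncovered.
\item If $\deg(v,Y)\ge2kMN^{r-1}$ for all $v\in Z$, then we can extend $\Pi$ at this end within $X\cup Y\cup Z$ so that all of $Z$ is covered.
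\end{enumerate}
In both cases at most $\lambda N$ vertices of $X$ are used, and the new end is open in the unused part of $X$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor t/(10k)\rfloor$. We add segments one at a time. At the start of each segment, $X,Y,Z$ denote the unused parts of these sets, and the end is open in $X$. The chains of length $L$ from the end form a family of extensions whose last tuples have density at least $2\tau$. We prolong this family in one of three ways. All extensions will have at most $t/2$ vertices, so Lemma~\ref{lem:step} keeps their vertices distinct.

\emph{Type 1: $|Z|\ge\beta N$.} Append a tuple of $Z^r$, and do this $\ell$ times. The density of the last tuples stays at least $\beta^r/2$, because $k\eta/(\beta^r/2)\le\beta^r/2$. Then append a tuple of $X^r$.

\emph{Type 2: $M\le|Z|<\beta N$.} Append $zq$ with $z\in Z$ and $q\in X^r$, and do this $\ell$ times. By Lemma~\ref{lem:step}(ii), each time the missed tuples $q$ have density at most $k\eta N/(\tau M)=\tau$.

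\emph{Type 3: $0<|Z|<M$, used only for \textup{(ii)}.} Fix $\min\{\ell,|Z|\}$ vertices of $Z$. For each such vertex $v$ in turn, append $qvq'q''$ with $q,q'\in Y^r$ and $q''\in X^r$. To see that this works, note that $Y$ has lost at most $2rM$ vertices, so $\deg(v,Y)\ge2MN^{r-1}\ge3K\eta N^r$. Let $P_1$ and $P_2$ be the sets of attainable $q$ and $q'$. By~\eqref{eq:miss}, $\mu(Y^r\setminus P_1)\le K\eta$. Lemma~\ref{lem:step}(iii), applied to $P_1$ and $Y^r\setminus P_2$, gives
\[
\deg(v,Y)\le K\eta N^r+|P_2|+\eta N^r.
\]
Hence $\mu(P_2)\ge K\eta$, and by~\eqref{eq:miss} the missed tuples $q''$ have density at most $\tau$.

In each type the final last tuples lie in $X^r$ and have density at least $3\tau$. By Lemma~\ref{lem:grow} one of them is good for $X$. We add a segment ending in this tuple, and the new end is open in what remains of $X$.

Every segment but the last covers at least $\ell$ vertices of $Z$, so there are at most $2N/\ell\le40kN/t$ segments. Each uses at most $r(L+1)\le2kL$ vertices of $X$, plus $r$ more for every vertex of $Z$ that it covers if it has Type 2 or 3. At most $\beta N$ vertices of $Z$ are covered by these two types. So at most $\lambda N$ vertices of $X$ are used in total.
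\end{proof}

The last two lemmas concern \emph{$\sigma$-random} sets, which contain each vertex independently with probability $\sigma$.

\begin{lemma}\label{lem:degree}
Let $v$ be a vertex of degree $D$ in an $n$-vertex $k$-graph, and let $W$ be $\sigma$-random with $\sigma\ge1/n$. Then $\deg(v,W)\ge\sigma^rD/2$ with probability at least $1-\exp(-\sigma D/(2^{k+2}n^{r-1}))$.
\end{lemma}

\begin{proof}
The mean of $\deg(v,W)$ is $\sigma^rD$. Let $\overline\Delta$ be the sum of $\sigma^{|f\cup f'|}$ over all ordered pairs of intersecting $r$-sets $f,f'$ in the link of $v$. Then $\overline\Delta\le2^rDn^{r-1}\sigma^{2r-1}$. Janson's inequality~\cite[Theorem 2.14]{JLR} bounds the failure probability by $\exp(-(\sigma^rD)^2/(8\overline\Delta))$.
\end{proof}

An arbitrary small set may induce much larger holes than $H$ has. In a random set we lose only a constant factor.

\begin{lemma}\label{lem:inherit}
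Let $H$ be an $n$-vertex $(\rho,d)$-cherry-dense $k$-graph with $n$ large, and put $\theta=\rho/d$. Suppose that $\theta,\sigma\in[n^{-1/5},1]$ and $\rho\sigma n\ge t\log^4n$. If $U$ is $\sigma$-random, then $H[U]$ is $(2^{k+8}\theta,t)$-joined with probability $1-O(n^{-2/5})$.
\end{lemma}

\begin{proof}
For a sequence $S$ of $k-2$ distinct vertices, let $G_S$ be the graph on $V=V(H)$ in which $ab$ is an edge when $S$, $a$ and $b$ together form an edge of $H$. Let $e_S(A,B)$ count the adjacent pairs in $A\times B$, and put
\[
w(S):=\max\{|A||B|/n^2:A,B\subseteq V,\ e_S(A,B)\le d|A||B|/2\}.
\]
Choose maximisers $A,B$ for each $S$. Apply the denseness of $H$ to the set of all tuples $aS$ with $a\in A$ and the set of all tuples $Sb$ with $b\in B$. This gives $\sum_Sw(S)\le2\theta n^{k-2}$.

Put $\gamma_0=d/(512\log^2n)$, $m_0=1/(4\gamma_0)$ and $x=(m_0+2k)\log n$. With probability $1-O(n^{-2/5})$ the following hold.
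\begin{enumerate}[label=(\alph*)]
\item $N:=|U|\ge\sigma n/2$.
\item $\sum_{S\in U^{k-2}}w(S)\le3\theta(\sigma n)^{k-2}$, where the sum is over sequences of distinct vertices.
\item For every $S$, if $Y'$ is the common non-neighbourhood in $G_S$ of a nonempty set of at most $m_0$ vertices, then $|Y'\cap U|\le2\sigma|Y'|+x$.
\end{enumerate}
Indeed, (a) and (b) follow from Chebyshev's inequality, as the sum in (b) has variance $O((\sigma n)^{2k-5})$. For (c), Markov's inequality applied to $2^{|Y'\cap U|}$ bounds each failure probability by $2^{-x}$, and there are at most $n^{k-2+m_0}$ choices. Fix such a set $U$. Our hypothesis gives $\theta N\ge4x$ and $\gamma_0\theta N\ge t$.

\emph{Claim. Let $\gamma_0\le\gamma\le1/4$, $\emptyset\ne X\subseteq V$ and $Y\subseteq U$, with $|Y|\ge4x$ and $e_S(X,Y)\le\gamma|X||Y|$. Then some $Y'\subseteq V$ has $|Y'|\ge|Y|/(8\sigma)$ and $e_S(X,Y')\le16\gamma(\log n)|X||Y'|$.}

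To prove this, pick $\lfloor1/(4\gamma)\rfloor\ge1/(8\gamma)$ vertices of $X$ independently and uniformly, and let $Y'$ be their common non-neighbourhood. The mean of $|Y\setminus Y'|$ is at most $|Y|/4$, so $|Y\cap Y'|\ge|Y|/2$ with probability at least $1/2$. A vertex with more than $16\gamma(\log n)|X|$ neighbours in $X$ lies in $Y'$ with probability at most $n^{-2}$. So for some outcome $Y'$ contains half of $Y$ and no such vertex. By (c), $|Y|/2\le2\sigma|Y'|+x$, and the claim follows.

Now let $P,Q\subseteq U^r$ be such that each tuple in $P$ has at most $t$ successors in $Q$. For $S\in U^{k-2}$ put $A_S=\{a:aS\in P\}$ and $B_S=\{b:Sb\in Q\}$, so that $|\K(P,Q)|=\sum_S|A_S||B_S|$. Sequences $S$ with a repeated entry contribute at most $k^2N^{k-1}\le\theta N^k$. Those with $\min\{|A_S|,|B_S|\}<\theta N$ also contribute at most $\theta N^k$.

For any other $S$ we have $e_S(A_S,B_S)\le t|A_S|\le\gamma_0|A_S||B_S|$. Apply the claim to replace $B_S$ by a set $B'$, and apply it again to replace $A_S$ by a set $A'$. Then $e_S(A',B')\le d|A'||B'|/2$, and therefore
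\[
|A_S||B_S|\le64\sigma^2|A'||B'|\le64\sigma^2n^2w(S)\le256\,w(S)N^2.
\]
By (a) and (b), $|\K(P,Q)|\le(2+768\cdot2^{k-2})\theta N^k\le2^{k+8}\theta N^k$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:holes}}\label{sec:proofs}

We first outline the argument. Lemma~\ref{lem:absorb} makes a small set absorbable, and it remains to cover everything else. We do this in two ways. If random subsets of $H$ are well joined, we pass through a sequence of shrinking random sets and use the minimum degree in each of them (Lemma~\ref{lem:vortex}). If $h(H)$ is very small, we identify in advance the few vertices that could cause trouble and give them absorbers as well. Theorem~\ref{thm:holes} uses one method for each of its parts, and Theorem~\ref{thm:main} uses both.

In both theorems $1/n\le h(H)\le c$. So by taking $c$ small we may assume that $n$ is large. Note also that $\delta_1(H)\ge\alpha\binom{n-1}r\ge\alpha(n/k)^r$.

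\begin{lemma}\label{lem:vortex}
There is $C=C(k)$ such that the following holds. Let $H$ be a $k$-graph on $n\ge C$ vertices with $\delta_1(H)\ge\alpha\binom{n-1}r$. Let $s\ge2$, $L\ge4$ and $t\ge1$ be integers, and let $\alpha,2^{-s}\in[n^{-1/5},1]$. Suppose that for each $\sigma\in[2^{-s},1]$, a $\sigma$-random set induces an $(\eta,t)$-joined $k$-graph with probability at least $1-n^{-1/3}$. Put
\[
\nu:=\eta^{1/(2k)}+L^2/t+L^22^{-s}.
\]
Then $H$ has a tight Hamilton cycle if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu\le1/C$, $\eta\le\alpha/C$ and $\eta^L\le n^{-4k}$;
\item $\nu\le\alpha/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\nu\le1/C$ and $\eta\le\alpha/C$. Hence~\eqref{eq:setting} holds with $\xi=1/(100k)$ when $C$ is large.

\step{Choose random layers.}
Independently put each vertex in layer $i$ with probability $2^{-i-1}$ for $0\le i<s$, and in layer $s$ with probability $2^{-s}$. Split each layer $i$ uniformly at random into four sets $W_{i,1},\dots,W_{i,4}$. Let $U_i$ be the union of the layers $i,\dots,s$, which is a $2^{-i}$-random set. Put $G_i=H[U_i]$ and $n_i=|U_i|$.

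By the hypothesis, Chernoff's inequality and Lemma~\ref{lem:degree}, we can fix an outcome with the following properties. Each $G_i$ is $(\eta,t)$-joined and has $n_i=(1+o(1))2^{-i}n$ vertices. Moreover, each of the chosen sets $W$ in layer $i$ or $i+1$ satisfies
\[
|W|\ge n_i/20\qquad\text{and}\qquad\deg(v,W)=\Omega(\alpha n_i^r)\quad\text{for all }v\in V(H).
\]
Such a set $W$ remains usable in $G_i$ after the deletion of any $O(\nu n_i)$ vertices. Under (a) this only requires a bound on its size. Under (b), what remains still spans $\Omega(\alpha n_i^k)\ge2\beta n_i^k$ edges.

\step{Build the absorbing path.}
Apply Lemma~\ref{lem:absorb} with $A=U_s$, $W_0=W_{1,2}$ and $W_j=W_{0,j}$ for $1\le j\le4$. This is possible because $4kL^2(|A|+1)=O(\nu n)$ and $h(H)\le\eta\le\alpha/C$. We obtain a path $\Pi_0$ in layer $0$. Its first end is open in $W_{1,2}$, and its second end is open in the unused part of $W_{0,1}$.

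For $i=1,\dots,s-1$, move the first end from $W_{i,2}$ to $W_{i+1,2}$, working in $G_i$. It is then open in $W_{s,2}$, and we leave this set untouched until the last step.

\step{Cover the layers.}
For $i=0,\dots,s-1$ we work in $G_i$. At this point the second end is open in the unused part of $W_{i,1}$, which has lost $O(\nu n_i)$ vertices. The sets $W_{i+1,1}$ and $W_{i+1,4}$ are untouched. Move the end to $W_{i+1,1}$. Then apply Lemma~\ref{lem:cover}(ii) with $X=W_{i+1,1}$ and $Y=W_{i+1,4}$, where $Z$ is the set of unused vertices of layer $i$. Its hypotheses hold because $\lambda=O(\nu)$, $M=O(\eta n_i)$ and $\eta\le\alpha/C$. Afterwards layer $i$ is covered, and the second end is open in the unused part of $W_{i+1,1}$.

\step{Close the cycle and absorb.}
Lemma~\ref{lem:connect}(ii), applied in $G_s$, joins the two ends. The resulting cycle contains $\Pi_0$ and misses only vertices of $U_s=A$. Lemma~\ref{lem:absorb}(ii) turns it into a tight Hamilton cycle.
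\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}\textup{(ii)}]
Take $C$ from Lemma~\ref{lem:vortex}, and put $L=4$, $t=\lceil64C/\alpha\rceil$ and $s=\lceil\log(64C/\alpha)\rceil$. Since $1/n\le h(H)\le\alpha^{3k+1}$, we have $\alpha\ge n^{-1/10}$ and $2^{-s}\ge n^{-1/5}$.

For $\sigma\ge2^{-s}$, a $\sigma$-random set $U$ has size $\Omega(\alpha n)$ with probability at least $1-n^{-1/3}$. In that case $h(H[U])\le(n/|U|)^kh(H)=O(c\alpha^{2k+1})$. By Lemma~\ref{lem:basic}, $H[U]$ is then $(\eta,t)$-joined with $\eta=O(c\alpha^{2k})$. For small $c$ we get $\nu\le\alpha/C$, so Lemma~\ref{lem:vortex}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}\textup{(i)}]
Write $V=V(H)$ and $h=h(H)$, and put
\[
L=\lceil4k\log n\rceil,\qquad t=\lceil\log^8n\rceil,\qquad\eta=5th,\qquad\xi=(\log n)^{-6}.
\]
By Lemma~\ref{lem:basic}, $H$ is $(\eta,t)$-joined. We take $G=H$ throughout. Since $h\le(\log n)^{-50k}$, the conditions~\eqref{eq:setting} hold for this $\xi$, and also for the value $1/(100k)$ used in Lemma~\ref{lem:absorb}. We have $\eta^L\le n^{-4k}$, so usability is only a condition on size. With our choice of $\xi$, we also have $M\le n/\log^{70}n$ and $\lambda=O(1/\log^7n)$.

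\step{Choose a set that keeps all links large.}
We claim that some set $W_4$ with $n/3\le|W_4|\le2n/3$ satisfies $\deg(v,W_4)\ge2^{-k}\deg(v)$ for all $v$. Let $W_4$ be $\frac12$-random. Call $v$ \emph{low} if $\deg(v)<n^{r-1}\log^2n$. By Lemma~\ref{lem:degree}, with probability $1-o(1)$ the size is right and the inequality holds for all vertices that are not low.

Suppose that there is a low vertex. Then $m:=hn$ satisfies $1\le m\le c\alpha n\le\log^2n$. If $D$ were a set of $\lfloor2m\rfloor+1$ low vertices, then at least half of all tuples would form an edge with no vertex of $D$. These tuples and $D\times V^{r-1}$ would give a hole with more than $mn^r=hn^k$ members, which is impossible. So there are at most $2m$ low vertices. Each fails with probability at most $\exp(-\Omega(\alpha n))\le e^{-10m}$ when $c$ is small, and the claim follows. In particular, $\deg(v,W_4)\ge C_1hn^r$ for all $v$.

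\step{Choose reservoirs and find the troublesome vertices.}
Put $J=\lfloor\log n\rfloor+1$. Choose disjoint sets $X,X',A_1,\dots,A_J\subseteq V\setminus W_4$, each of size $\lfloor n/\log^5n\rfloor$, and let $A$ be their union.

Say that a set $W\subseteq A$ \emph{serves} a vertex $z\notin A$ if there are $W'\subseteq W$ with $|W'|\ge2\xi n$ and a path $\overline{u_1}zu_2$ in which $u_1,u_2\in(W')^r$ are both good for $W'$. If $W$ serves $z$, then so does every larger subset of $A$. Call $Z\subseteq V\setminus A$ \emph{$j$-poor} if there is a set $F$ with $|F|\le t|Z|$ such that $A_j\setminus F$ serves no vertex of $Z$. The union of two disjoint $j$-poor sets is $j$-poor.

No set $Z$ with $M\le|Z|\le2M$ is $j$-poor. Indeed, if $|F|\le2tM$, then $W'=A_j\setminus F$ has at least $2\xi n$ vertices. By Lemma~\ref{lem:grow}, the tuples in $(W')^r$ that are good for $W'$ have density at least $2\tau$. Since $4\tau^2|Z|>k\eta n$, Lemma~\ref{lem:step}(ii) shows that $W'$ serves a vertex of $Z$.

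Let $B_j$ be maximal among the $j$-poor sets of size less than $M$ (the empty set is one of these), and put $B=B_1\cup\dots\cup B_J$. Then
\begin{equation}\label{eq:poor}
\text{no set $Z\subseteq V\setminus(A\cup B)$ with $0<|Z|<M$ is $j$-poor.}
\end{equation}
Otherwise $B_j\cup Z$ would be $j$-poor of size less than $2M$, hence of size less than $M$, contrary to maximality.

\step{Build the absorbing path and an almost spanning path.}
We have $|A\cup B|=O(n/\log^4n)$. Choose disjoint sets $W_0,\dots,W_3\subseteq V\setminus(W_4\cup A\cup B)$, each of size at least $n/20$. Apply Lemma~\ref{lem:absorb} with $A\cup B$ in place of $A$. This gives a path $\Pi_0$, which avoids $A$. Move its first end to $X'$ and its second end to $X$. Then apply Lemma~\ref{lem:cover}(i) at the second end to the unused vertices outside $A\cup B$. Fewer than $M$ of them remain uncovered.

\step{Cover the remaining vertices.}
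Let $Z$ be the current set of uncovered vertices outside $A\cup B$. For $j=1,\dots,J$, we use $A_j$ to at least halve $|Z|$. We keep the second end open in the unused part of $X$.

Suppose that the unused part of $A_j$ serves some $z\in Z$, with witnesses $W'$ and $\overline{u_1}zu_2$. By Lemma~\ref{lem:connect}(ii), we join the second end to this path through the unused parts of $X$ and $W'$. The new end $u_2$ is good for $W'$, so we can move it from the unused part of $W'$ to the unused part of $X$. This covers $z$ at the cost of at most $t/2$ further vertices. In total $X$ loses at most $\lambda n+tM$ vertices, so it stays usable.

As long as more than half of the vertices present at the start of round $j$ are uncovered, at most $t|Z|$ vertices of $A_j$ have been used. By~\eqref{eq:poor}, the unused part of $A_j$ then serves a vertex of $Z$. So every round can be completed, and $Z$ is empty after $J$ rounds.

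\step{Close the cycle and absorb.}
Join the two ends through $X$ and $X'$ by Lemma~\ref{lem:connect}(ii). The resulting cycle contains $\Pi_0$ and misses only vertices of $A\cup B$. These are absorbed by Lemma~\ref{lem:absorb}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $\rho$ preserves denseness, so we may assume that $\theta:=\rho/d=c\alpha$. Recall that $h(H)\le\theta$. If $\theta\le(\log n)^{-50k}$, then Theorem~\ref{thm:holes}(i) applies. Otherwise put
\[
L=\lceil4k\log n\rceil,\qquad t=\lceil\log^3n\rceil,\qquad s=\lceil3\log\log n\rceil,\qquad\eta=2^{k+8}\theta.
\]
For $\sigma\ge2^{-s}$ we have
\[
\rho\sigma n=\theta\sigma\cdot dn\ge\tfrac12(\log n)^{10k-3}\ge t\log^4n.
\]
By Lemma~\ref{lem:inherit}, a $\sigma$-random set therefore induces an $(\eta,t)$-joined $k$-graph with probability at least $1-n^{-1/3}$. We also have $\alpha,2^{-s}\ge n^{-1/5}$, and both $L^2/t$ and $L^22^{-s}$ are $O(1/\log n)$. For small $c$ it follows that $\nu\le1/C$, $\eta\le\alpha/C$ and $\eta^L\le2^{-L}\le n^{-4k}$. Lemma~\ref{lem:vortex}(a) now gives a tight Hamilton cycle.
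\end{proof}

\end{document}
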